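\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bM{\mathbb{M}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\ve{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Stokes systems with degenerate layered viscosity]{Gradient estimates for Stokes systems with degenerate layered viscosity: the sharp Schauder threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi and Dong proved that the tangential derivatives of the velocity and the traction across the layers are continuous for uniformly elliptic Stokes systems with coefficients of partially Dini mean oscillation. We drop uniform ellipticity by allowing a rough factor $\mu(x_1)$, and we find exactly how much tangential H\"older regularity is then needed. Consider a Newtonian fluid with viscosity $\mu(x_1)a(x)$, where $\mu^{\pm1}\in L^m$, $1<m<\infty$, and $\log a$ is bounded and $C^\gamma$ in $x'$. The above quantities are always continuous if and only if $\gamma>\frac1{2m}+\frac1{m+1}$. This exceeds the scaling exponent $\frac1m$, which is the threshold for strongly elliptic systems. We also treat different exponents for $\mu$ and $\mu^{-1}$, flat boundaries and, in the strongly elliptic case, a Dini mean oscillation condition. No Muckenhoupt, doubling or monotonicity assumption is made.
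\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the stationary Stokes system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
\dv\big(\mu(x_1)A(x)\cD u\big)+\nabla p&=\dv\big((1+\mu(x_1))f\big),\\
\dv u&=g
\end{aligned}
\right.
\end{equation}
in a cylinder of $\bR^d$, $d\ge2$. The tensor $A$ is bounded and uniformly elliptic, while the weight $\mu$ and its inverse may both be unbounded. We study the stress form and the gradient form of the system:
$$
\text{(S)}\quad \cD u=\cE u:=\tfrac12(Du+Du^{\top}),\qquad\qquad \text{(G)}\quad \cD u=Du .
$$
Case (S) with scalar $A$ describes a Newtonian fluid made of layers of arbitrary thickness and viscosity. No regularity is assumed in $x_1$. The quantities that can be continuous are therefore $D_{x'}u$, where $x'=(x_2,\dots,x_d)$, and the traction $\hat U$ on the planes $\{x_1=\text{const}\}$.

For $\mu\equiv1$ in case (G), Choi and Dong \cite{CD} proved that $\hat U$ and $D_{x'}u$ are continuous if $A,f,g$ have Dini mean oscillation in $x'$, and H\"older continuous if $A,f,g$ are H\"older continuous in $x'$. We extend this theorem to degenerate systems. Suppose for simplicity that $\mu^{\pm1}\in L^m$, $1<m<\infty$, and that $A,f,g$ are $C^\gamma$ in $x'$. We prove that $\hat U$ and $D_{x'}u$ are H\"older continuous if
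\begin{equation}\label{thr}
\gamma>\frac1{2m}+\frac1{m+1}\quad\text{in case (S)},\qquad \gamma>\frac1m\quad\text{in case (G)};
\end{equation}
see Theorem \ref{T1}. If equality holds in \eqref{thr}, they can be unbounded. In case (S) this happens for a Newtonian fluid with no forcing; see Theorem \ref{T3}. In case (G) we also prove continuity under a weighted Dini mean oscillation condition, which for $\mu\equiv1$ follows from the hypothesis of \cite{CD}; see Theorem \ref{T2}.

The exponent $1/m$ is the one given by scaling. The larger exponent in case (S) comes from two mechanical effects. First, a stack of alternating stiff and soft layers transmits an oscillating load over distances much longer than its wavelength. Second, certain arrangements of layers act as a lever, which amplifies the normal velocity by an arbitrarily large factor and still transmits a fixed fraction of the power.

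Gradient bounds for linear laminates go back to Chipot, Kinderlehrer and Vergara-Caffarelli \cite{CKV}. Dong \cite{D} treated partially Dini continuous coefficients, and Dong and Kim \cite{DK} proved $C^1$ estimates under the Dini mean oscillation condition. The results of \cite{CD} were followed by results in $C^{1,\mathrm{Dini}}$ domains \cite{CD2} and for curved interfaces \cite{CDX,DLX}. All these papers assume uniform ellipticity. For scalar equations with a weight $\mu(x_1)$, Dong and Phan \cite{DP} obtained Sobolev estimates, and Lipschitz estimates for purely layered coefficients, under Muckenhoupt conditions. For power weights, Schauder type estimates under Dini mean oscillation conditions are due to Dong, Jeon and Vita \cite{DJV} and to Dong and Jeon \cite{DJ,DJ2}. A sharp balance between H\"older regularity and nonuniform ellipticity also appears, in a different nonlinear setting, in the work of De Filippis and Mingione \cite{DM}.

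The Campanato iteration of \cite{CD} would require scale invariant weighted Poincar\'e and Korn inequalities, which fail for general $\mu$. Instead we estimate each Littlewood--Paley piece of $(\hat U,D_{x'}u)$ in $x'$ by testing with a solution of an adjoint layered system. Its decay in $x_1$ follows from an energy argument of Saint-Venant type, as in Toupin \cite{T}. It is known in mechanics that this decay can be slow at high contrast \cite{CH}. The decay in $x'$ is obtained by passing to complex frequencies, in the spirit of Combes and Thomas \cite{CT}. In case (S) this is the main difficulty. We resolve it, with only a logarithmic loss, by a nonlinear deformation of stream functions modelled on $\psi\mapsto\psi|\psi|^{z-1}$. Perturbations of this form were used for other purposes by Iwaniec and Sbordone \cite{IS}.

Section \ref{S2} contains the statements and Section \ref{S3} the estimates for layered systems. The regularity theorems are proved in Section \ref{S4} and the counterexamples are built in Section \ref{S5}. The deformation lemma is in the Appendix.

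\section{Main results}\label{S2}

We treat the interior setting $J=(-3,3)$ and the boundary setting $J=(0,3)$ together. Let $B'_r(x')$ denote a ball in $\bR^{d-1}$, and put
$$
I_r(t)=J\cap(t-r,t+r),\qquad Q_r(x)=I_r(x_1)\times B_r'(x').
$$
The center is omitted when it is the origin. We write
$$
[\phi]_\gamma=\sup\frac{|\phi(x_1,x')-\phi(x_1,y')|}{|x'-y'|^\gamma}
$$
for the partial H\"older seminorm in $Q_3$. The weight $\mu>0$ always satisfies
$$
w:=\mu+\mu^{-1}\in L^1(J),\qquad\text{and we set}\quad w_r(t)=\frac1r\int_{I_r(t)}w .
$$

Let $\bM$ be the space of symmetric $d\times d$ matrices in case (S) and of all $d\times d$ matrices in case (G). We use $(Du)_{i\alpha}=D_\alpha u^i$ and take the divergence of a matrix row by row. The linear maps $A(x):\bM\to\bM$ are measurable in $x$ and, for some $\lambda\in(0,1]$,
\begin{equation}\label{ell}
|A(x)E|\le\lambda^{-1}|E|,\qquad A(x)E:E\ge\lambda|E|^2\qquad\text{for all }E\in\bM.
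\end{equation}
The datum $f$ takes values in $\bM$. We assume $wf\in L^1(Q_3)$ and $fe_1,g\in L^\infty(Q_3)$.

A \emph{weak solution} is a pair $(u,p)\in W^{1,1}(Q_3)^d\times L^1(Q_3)$ with $\int_{Q_3}\mu|\cD u|^2<\infty$ that solves \eqref{sys} in the sense of distributions. In the boundary setting we also require $u=0$ on $\{x_1=0\}$. We set
$$
\Sigma=\mu A\cD u+pI-(1+\mu)f,\qquad \hat U=\Sigma e_1,\qquad \cU=(\hat U,D_{x'}u),
$$
and, with all norms taken in $Q_3$,
$$
\cK=\|u\|_{L^1}+\|(1+\mu)\cD u\|_{L^1}+\|p\|_{L^1}+\|wf\|_{L^1}+\|fe_1\|_{L^\infty}+\|g\|_{L^\infty}.
$$

In the Schauder estimates we assume
\begin{equation}\label{int}
\mu\in L^{m_1}(J),\qquad \mu^{-1}\in L^{m_2}(J),\qquad m_1,m_2\in(1,\infty].
\end{equation}
Let $m=\min\{m_1,m_2\}$ and $2/h=1/m_1+1/m_2$. The critical exponent is
\begin{equation}\label{crit}
\gamma_*=\frac1m+\frac{1-1/m}{2(h+1)}\quad\text{in case (S)},\qquad \gamma_*=\frac1m\quad\text{in case (G)}.
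\end{equation}
It is less than $1$, and for $m_1=m_2$ it is the number in \eqref{thr}.

\begin{definition}\label{Def}
Suppose $w\phi\in L^1(Q_3)$, and let $(\phi)_{x',r}(y_1)$ be the average of $\phi(y_1,\cdot)$ over $B'_r(x')$. For $x\in Q_2$ and $0<r\le1$, put
$$
\Lambda_{x,r}(y)=r^{-d}w_r(x_1)\big(w(y_1)+w_r(x_1)\big),
$$
and let $\omega_\phi(x,r)$ be the norm of $\phi-(\phi)_{x',r}$ in $(L^1+L^2)(Q_r(x),\Lambda_{x,r}\,dy)$. We say that $\phi$ has \emph{partially $\mu$-Dini mean oscillation} if
$$
\Theta_\phi(\rho):=\sup_{x\in Q_2}\int_0^\rho\omega_\phi(x,r)\,\frac{dr}r\to0\quad\text{as }\rho\to0.
$$
\end{definition}

\begin{theorem}\label{T1}
Assume \eqref{int}, and let $[A]_\gamma+[f]_\gamma+[g]_\gamma<\infty$ for some $\gamma\in(\gamma_*,1)$. Let $0<\alpha<\gamma-\gamma_*$ in case (S) and $\alpha=\gamma-\gamma_*$ in case (G). Then for every weak solution, $\cU$ is continuous in $\overline{Q_1}$ and
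$$
|\cU(x)|+\frac{|\cU(x)-\cU(y)|}{\big(|x'-y'|+|x_1-y_1|^{1-1/m}\big)^{\alpha}}\le C\big(\cK+[f]_\gamma+[g]_\gamma\big)
$$
for distinct $x,y\in Q_1$. The constant depends only on $d,\lambda,\gamma,\alpha,m_1,m_2$, $[A]_\gamma$ and the norms in \eqref{int}.
\end{theorem}

\begin{theorem}\label{T2}
In case (G), let $A,f,g$ have partially $\mu$-Dini mean oscillation. Then for every weak solution, $\cU$ is continuous in $\overline{Q_1}$ and
$$
\sup_{Q_1}|\cU|\le C\big(\cK+\Theta_f(1)+\Theta_g(1)\big),\qquad C=C(d,\lambda,\|w\|_{L^1},\Theta_A).
$$
\end{theorem}

\begin{theorem}\label{T3}
Let $d\ge2$, $J=(-3,3)$, and $m_1,m_2\in(1,\infty]$ with $m<\infty$. In both cases (S) and (G) there are $\mu$ satisfying \eqref{int}, $A$ satisfying \eqref{ell} with $[A]_{\gamma_*}<\infty$, and a weak solution with $f=0$, $g=0$, such that $\cU\notin L^\infty(Q_1)$. In case (S) one can take $A=a(x)\,\mathrm{Id}$ with a scalar function $a$.
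\end{theorem}

\begin{remark}
By Lemma \ref{alg}, Theorems \ref{T1} and \ref{T2} give $|Du|\le C(1+\mu^{-1})$ and $|p|\le C(1+\mu)$ in $Q_1$. If $\mu\equiv1$, then $\omega_\phi(x,r)$ is bounded by a multiple of the partial $L^1$-mean oscillation on $B_{2r}(x)$ used in \cite{CD}. Hence the two theorems contain both parts of \cite[Theorems 2.2 and 5.2]{CD} for $W^{1,2}$ solutions. Solutions of infinite energy, which \cite{CD} also admits, are not considered here.
\end{remark}

\begin{remark}
Using the $L^2$ norm in Definition \ref{Def}, we get $\omega_\phi(x,r)\le C[\phi]_\gamma r^\gamma w_r(x_1)$. So in case (G), Theorem \ref{T2} gives continuity at $\gamma=1/m$ if $w$ lies in the Lorentz space $L^{m,1}$.
\end{remark}

\section{Preliminary lemmas}\label{S3}

We write $X\lesssim Y$ for $X\le CY$, and $X\approx Y$ if also $Y\lesssim X$. In this section and the next, \eqref{int} is assumed in case (S). The constants may depend on $d$, $\lambda$, $\|w\|_{L^1}$, fixed auxiliary functions and exponents, and the data in \eqref{int} when it is assumed.

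\begin{lemma}\label{alg}
With $M=|\cU|+|fe_1|+|g|$, we have $|Du|\lesssim(1+\mu^{-1})M$ and $|p|\lesssim(1+\mu)M$ almost everywhere.
\end{lemma}

\begin{proof}
Let $b=D_1u-(D_1u^1)e_1$. Since $\dv u=g$, we have $|Du-b\otimes e_1|\lesssim M$. The pressure does not appear in $\hat U\cdot b$, so \eqref{ell} gives $\mu|b|^2\lesssim(1+\mu)M|b|$. This bounds $Du$. The formula for $\hat U^1$ then bounds $p$.
\end{proof}

Fix $\chi_0\in C_0^\infty(Q_1)$ with integral one.

\begin{lemma}\label{slice}
Let $u,\cD u,S\in L^1(Q_2)$ and let $p$ be a distribution with $\dv(S+pI)=0$. Put $U=(S+pI)e_1$ and
$$
\cN=\|u\|_{L^1(Q_2)}+\|\cD u\|_{L^1(Q_2)}+\|S\|_{L^1(Q_2)}+|\langle p,\chi_0\rangle|.
$$
For $\phi\in C_0^\infty(B_2')$, the function $t\mapsto\langle(u,U)(t,\cdot),\phi\rangle$ is absolutely continuous on $\overline{I_2}$ and bounded by $C\cN\|\phi\|_{C^2}$.
\end{lemma}

\begin{proof}
For $\chi\in C_0^\infty(Q_2)$, Bogovski\u\i's formula \cite[Section III.3]{Ga} gives $b\in C_0^\infty(Q_2)^d$ with $\dv b=\chi-\chi_0\int\chi$ and $\|Db\|_{L^\infty}\lesssim\|b\|_{W^{2,2d}}\lesssim\|\chi\|_{C^1}$. Hence $|\langle p,\chi\rangle|\lesssim\cN\|\chi\|_{C^1}$. This controls the average of our function against a bump in $t$. Its variation is controlled, first for $u^1,U^1$ and then for the components $\alpha\ge2$, by
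\begin{equation}\label{four}
\begin{aligned}
D_1u^1&=(\cD u)_{11},& D_1u^\alpha&=(\cD u)_{\alpha1}+(\cD u)_{1\alpha}-D_\alpha u^1,\\
D_1U^1&=-\sum_{\beta\ge2}D_\beta S_{1\beta},\quad& D_1U^\alpha&=-\sum_{\beta\ge2}D_\beta S_{\alpha\beta}+D_\alpha S_{11}-D_\alpha U^1.
\end{aligned}
\end{equation}
This proves the lemma.
\end{proof}

We call $(u,p)$ \emph{regular} if all derivatives in $x'$ of $u,\cD u,S$ belong to $L^1(Q_2)$. Applying Lemma \ref{slice} to these derivatives, we see that $u$, $U$ and all their derivatives in $x'$ are then continuous on $\overline{I_2}\times B_2'$. By \eqref{four}, $u,U\in W^{1,1}(Q_{7/4})$.

We now pass to functions of $t=x_1$. A dot denotes $d/dt$, and $\|\cdot\|_\mu$ is the norm of $L^2_\mu=L^2(J,\mu\,dt)$. For $\zeta\in\bC^{d-1}$, the operators $\cD_\zeta$ and $\dv_\zeta$ are obtained by replacing $D_{x'}$ with $i\zeta$. Vectors are split as $v=(v^1,v')$. The products $\cdot$ and $:$ are bilinear.

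\begin{lemma}\label{trace}
Let $I$ be an interval with $r\le|I|\le2r$, and let $1/4\le r|\zeta|\le4$. Let $T=S+\pi I$ and $V=Te_1$. Suppose that $v$ and $V$ are absolutely continuous except for jumps $[v],[V]$ at one point, and that $\dv_\zeta T=0$ away from this point. Then
$$
\sup_I|v|\lesssim\int_I|\cD_\zeta v|+|[v]|,\qquad \sup_I|V|\lesssim\frac1r\int_I|S|+|[V]|.
$$
\end{lemma}

\begin{proof}
By scaling, let $r=1$. In view of \eqref{four}, both $(y,G)=(v,|\cD_\zeta v|)$ and $(y,G)=(V,|S|)$ satisfy
$$
|y'|+|\dot y^1|+|\dot y'+i\zeta y^1|\lesssim G.
$$
The second term controls the oscillation of $y^1$. Multiplying $\dot y'+i\zeta y^1$ by a bump function and integrating by parts, we control an average of $y^1$. This bounds $\sup|y^1|$, then $\int|\dot y'|$, and then $\sup|y'|$.
\end{proof}

From now on $0<r\le1/16$. For a small constant $c>0$, set
\begin{equation}\label{scales}
\delta=\frac{c}{\log(1/r)},\ \ \ell=r^{1-\frac1{h+1}}\ \text{ in case (S)},\qquad \delta=c,\ \ \ell=r\ \text{ in case (G)}.
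\end{equation}
We consider frequencies
\begin{equation}\label{freq}
\xi\in\bR^{d-1},\quad \tfrac12\le r|\xi|\le2,\qquad \zeta\in\bC^{d-1},\quad|\zeta-\xi|\le\delta/r .
\end{equation}
Let $\cV_\zeta$ be the space of $v\in W^{1,1}_0(J;\bC^d)$ with $\dot v\in L^2_\mu$ and $\dv_\zeta v=0$, and let $X_\zeta=\cD_\zeta\cV_\zeta$.

\begin{lemma}\label{gap}
If $c$ is small enough and \eqref{freq} holds, then $X_\zeta$ is closed in $L^2_\mu$, and the orthogonal projections $P_\zeta$ onto $X_\zeta$ satisfy $\|P_\zeta-P_\xi\|\le\lambda^2/4$.
\end{lemma}

\begin{proof}
Rescale $t$ so that $|\xi|=1$. Then $|\zeta-\xi|\le2\delta$, and $K=\int_Jw$ satisfies $2\le K\lesssim1/r$. Let $z=\zeta\cdot\zeta$. The elements of $\cV_\zeta$ are exactly the fields
\begin{equation}\label{param}
v=(z\psi,\ i\zeta\dot\psi+q_\zeta),\qquad q_\zeta=q-z^{-1}(\zeta\cdot q)\zeta,
\end{equation}
where $\psi\in W^{2,1}_0(J)$, $q\in W_0^{1,1}(J;\bC^{d-1})$, $\xi\cdot q=0$, and $\|\ddot\psi\|^2_\mu+\|\dot q\|^2_\mu<\infty$. Thus $X_\zeta$ is the range of an operator $R_\zeta$ which is defined on a fixed Hilbert space and is holomorphic in $\zeta$. By Lemma \ref{trace}, $R_\zeta$ is bounded below, with a constant depending on $K$. So $X_\zeta$ is closed and $P_\zeta=R_\zeta(R_\zeta^*R_\zeta)^{-1}R_\zeta^*$ is norm continuous.

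We claim that
\begin{equation}\label{oneside}
\|(1-P_\zeta)P_\xi\|\lesssim c.
\end{equation}
In case (G), $|R_\xi(\psi,q)|$ controls $\psi,\dot\psi,\ddot\psi,q,\dot q$ pointwise, and hence $|R_\zeta(\psi,q)-R_\xi(\psi,q)|\lesssim\delta|R_\xi(\psi,q)|$. In case (S), the blocks of $R_\zeta(\psi,q)$ are
$$
z\dot\psi,\qquad\tfrac12\big(i\zeta(\ddot\psi+z\psi)+\dot q_\zeta\big),\qquad \operatorname{sym}\big((i\zeta\dot\psi+q_\zeta)\otimes i\zeta\big),
$$
and $|R_\xi(\psi,q)|\approx|\dot\psi|+|\ddot\psi+\psi|+|q|+|\dot q|$. Since $|z-1|\log K\lesssim c$, the function $\psi_z$ of Lemma \ref{deform} satisfies $\|R_\zeta(\psi_z,q)-R_\xi(\psi,q)\|_\mu\lesssim c\|R_\xi(\psi,q)\|_\mu$. This proves \eqref{oneside}.

If two orthogonal projections satisfy $\|(1-Q)P\|<1$, then $\|P-Q\|$ equals either $\|(1-Q)P\|$ or $1$ \cite[Theorem I.6.34]{K}. Continuity in $\zeta$ excludes the second alternative.
\end{proof}

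Let $A_0=A_0(t)$ satisfy \eqref{ell}, and let $A_0^*$ be its transpose. Fix $t_0\in I_2$ and $b_1,b_2\in\bR^d$ with $|b_1|,|b_2|\le1$. We consider the problem
\begin{equation}\label{dual}
\left\{
\begin{aligned}
&T=\mu A_0^*\cD_\zeta v+\pi I,\quad \dv_\zeta T=0,\quad\dv_\zeta v=0&&\text{in }J\setminus\{t_0\},\\
&[v]=b_1,\quad [V]=r^{-1}b_2\quad\text{at }t_0,\qquad v=0&&\text{on }\partial J,
\end{aligned}
\right.
\end{equation}
where $V=Te_1$. Derivatives are taken on each side of $t_0$ separately.

\begin{lemma}\label{ode}
Under \eqref{freq}, problem \eqref{dual} has a unique solution with $\cD_\zeta v\in L^2_\mu$. The functions $\cD_\zeta v\in L^2_\mu$ and $v,V\in L^\infty$ are holomorphic in $\zeta$, and
\begin{gather}
\label{e1}\|\cD_\zeta v\|_\mu^2\lesssim r^{-1}w_r(t_0),\\
\label{e2}r^{-2}|v(t)|^2+|V(t)|^2\lesssim r^{-1}w_r(t)\int_{I_r(t)}\mu|\cD_\zeta v|^2+r^{-2}1_{\{|t-t_0|\le r\}}.
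\end{gather}
For $\zeta=\xi$ and $\rho\ge0$ we also have, with some $c_1>0$,
\begin{equation}\label{e3}
\int_{J\setminus I_\rho(t_0)}\mu|\cD_\xi v|^2\lesssim e^{-c_1\rho/\ell}\,r^{-1}w_r(t_0).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Existence.} Let $B(E,E')=\int_J\mu A_0^*E:E'$. For $E\in X_\zeta$, the field $E'=\overline{P_{\bar\zeta}E}$ lies in $X_{-\zeta}$, and Lemma \ref{gap} gives $\|E'-\bar E\|_\mu\le\frac{\lambda^2}2\|E\|_\mu$. Hence $\operatorname{Re}B(E,E')\ge\frac\lambda2\|E\|_\mu^2$. The same argument applies with the two variables exchanged. So $B$ defines an isomorphism of $X_\zeta$ onto the dual of $X_{-\zeta}$, whose inverse has norm at most $2/\lambda$.

Take smooth functions $\chi_1,\chi_2$ of $(t-t_0)/r\ge 0$ that vanish for $t\ge t_0+r$, with $\chi_1(t_0)=1$, $\int\chi_1=0$, $\chi_2(t_0)=0$, $\int\chi_2=r$. Let $v_0=0$ for $t<t_0$, and for $t>t_0$ let
$$
v_0'=\chi_1b_1'+\frac{b_1^1\chi_2}{ir\,\zeta\cdot\xi}\,\xi,\qquad v_0^1(t)=\int_t^\infty i\zeta\cdot v_0'.
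$$
Then $\dv_\zeta v_0=0$, $[v_0]=b_1$, and $|\cD_\zeta v_0|\lesssim1/r$. There is a unique $v\in v_0+\cV_\zeta$ with
\begin{equation}\label{var}
B(\cD_\zeta v,\cD_{-\zeta}\phi)=-r^{-1}b_2\cdot\phi(t_0)\qquad\text{for all }\phi\in\cV_{-\zeta}.
\end{equation}
It satisfies \eqref{e1}, because Lemma \ref{trace} gives $|\phi(t_0)|^2\lesssim rw_r(t_0)\|\cD_{-\zeta}\phi\|^2_\mu$.

Let $S=\mu A_0^*\cD_\zeta v$ and $H=\dv_\zeta S-r^{-1}b_2\boldsymbol\delta_{t_0}$, where $\boldsymbol\delta_{t_0}$ is the Dirac mass. By \eqref{var}, $H$ annihilates $C_0^\infty\cap\cV_{-\zeta}$. Test fields with $\phi^1=0$ show that $H'=-i\zeta\pi$ for a distribution $\pi$, and general test fields then give $H^1=-\dot\pi$. Thus $\dv_\zeta T=r^{-1}b_2\boldsymbol\delta_{t_0}$. The first component of this equation shows that $V^1$ is bounded, so $\pi=V^1-S_{11}\in L^1$ and \eqref{dual} holds. Conversely, \eqref{dual} implies \eqref{var}, which gives uniqueness. In the coordinates \eqref{param}, every step of the construction is holomorphic in $\zeta$. Estimate \eqref{e2} follows from Lemma \ref{trace} and the Cauchy--Schwarz inequality.

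\emph{Decay.} We treat the right side of $t_0$; the left side is similar. Let $e(\rho)=\int_{J\cap\{t>t_0+\rho\}}\mu|\cD_\xi v|^2$ and $I=(t_0+\rho,t_0+\rho+\ell)$. It suffices to prove
\begin{equation}\label{hole}
e(\rho+\ell)\lesssim\int_I\mu|\cD_\xi v|^2=e(\rho)-e(\rho+\ell),
\end{equation}
and we may assume $\bar I\subset J$.

In case (G), let $\chi$ increase smoothly from $0$ to $1$ across $I$, and put $\phi=\chi v+i|\xi|^{-2}\dot\chi v^1(0,\xi)$. Then $\phi\in\cV_\xi$ and $|\cD_\xi\phi|\lesssim|\dot v|+|\xi||v|\lesssim|\cD_\xi v|$. Testing \eqref{var} with $\bar\phi$ gives \eqref{hole}.

In case (S), we have $\operatorname{Re}\frac d{dt}(V\cdot\bar v)\ge\lambda\mu|\cD_\xi v|^2$, so $\lambda e(\rho+\ell)\le\inf_I|v||V|$. Split $I$ into intervals of length between $r$ and $2r$, and apply Lemma \ref{trace} on each. We obtain
$$
\inf_I|v||V|\le\frac1{\ell^2}\int_I|v|\int_I|V|\lesssim\frac r{\ell^2}\Big(\int_I\mu^{-1}\int_I\mu\Big)^{1/2}\int_I\mu|\cD_\xi v|^2 .
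$$
By \eqref{int}, the factor in front of the last integral is at most $Cr\ell^{-1-1/h}=C$. This proves \eqref{hole}.
\end{proof}

Let $\varphi$ be a Schwartz function on $\bR^{d-1}$ whose Fourier transform is supported in $\{1/2\le|\xi|\le2\}$, and let $\varphi_r=r^{1-d}\varphi(\cdot/r)$. For $x\in Q_2$, put
$$
\Gamma(y)=1+\frac{|y_1-x_1|}\ell+\frac{\delta|y'-x'|}r .
$$

\begin{lemma}\label{kernel}
There is a pair $(v,\pi)$ on $J\times\bR^{d-1}$, with $v=0$ on the boundary, such that $T=\mu A_0^*\cD v+\pi I$ and $V=Te_1$ have the following properties. For $y_1\ne x_1$ we have $\dv T=0$ and $\dv v=0$. On $\{y_1=x_1\}$,
$$
[v]=b_1\varphi_r(x'-y'),\qquad[V]=r^{-1}b_2\varphi_r(x'-y').
$$
The functions $\cD v$ and $\pi$ have integral zero in $y'$ for almost every $y_1$. For every $N$, the function $k=(1+\mu)|\cD v|+|T|+|\pi|$ satisfies
\begin{gather}
\label{k1}\frac{|v(y)|}r+\frac{k(y)}{w(y_1)}\lesssim r^{-d}\big(w_r(x_1)w_r(y_1)\big)^{1/2}\,\Gamma(y)^{-N},\\
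\label{k2}\int_{J\times\bR^{d-1}}\frac{\Gamma^{2N}k^2}{w(y_1)+w_r(y_1)}\,dy\lesssim r^{-d}w_r(x_1).
\end{gather}
\end{lemma}

\begin{proof}
Let $(v_\xi,\pi_\xi)$ solve \eqref{dual} with $\zeta=\xi$ and $t_0=x_1$, and set
$$
(v,\pi)(y)=(2\pi)^{1-d}\int\hat\varphi(-r\xi)\,(v_\xi,\pi_\xi)(y_1)\,e^{i\xi\cdot(y'-x')}\,d\xi .
$$
Since $w_r\ge2$, \eqref{e1} and \eqref{e2} give
$$
r^{-1}|v_\zeta(t)|+|V_\zeta(t)|\lesssim\frac{(w_r(t)w_r(t_0))^{1/2}}r,\qquad\int_J\Big(\mu|\cD_\zeta v_\zeta|^2+\frac{|V_\zeta|^2}{w_r}\Big)\lesssim\frac{w_r(t_0)}r .
$$
By Cauchy's estimates, derivatives of order $j$ in $\xi$ obey the same bounds, with each norm multiplied by $(r/\delta)^j$. For real $\zeta$, \eqref{e3} allows us to insert any power of $|t-t_0|/\ell$ on the left-hand sides. Integration by parts in $\xi$ and Plancherel's theorem now show that $r^{-1}|v|+|D_{y'}v|+|V|$ is bounded by the right-hand side of \eqref{k1}, and that
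$$
\int\Gamma^{2N}\big(\mu|\cD v|^2+|V|^2/w_r\big)\,dy\lesssim r^{-d}w_r(x_1).
$$
Finally, $k\lesssim(1+\mu)|\cD v|+|V|$. Hence $k^2\lesssim w\mu|\cD v|^2+|V|^2$, and $k\lesssim w(|D_{y'}v|+|V|)$ by Lemma \ref{alg}.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S4}

\subsection{Estimates at one frequency}
We first assume that $(u,p)$ is a regular solution in $Q_2$, with $S=\Sigma-pI$. Put
$$
\cK_0=\cN+\|wf\|_{L^1(Q_2)}+\|fe_1\|_{L^\infty(Q_2)}+\|g\|_{L^\infty(Q_2)},\qquad M_R=\cK_0+\sup_{Q_R}|\cU|.
$$
Let $1\le\rho<R\le7/4$. Take a standard cutoff $\eta=\eta_1(y_1)\eta_2(y')$ that equals $1$ in $Q_{(R+\rho)/2}$ and vanishes for $|y_1|\ge R$ and for $|y'|\ge R$. Let $\cU_\eta=(\eta\hat U,D_{x'}(\eta u))$. Convolutions are taken in $x'$ only.

\begin{lemma}\label{piece}
Let $x\in Q_\rho$ and $r\le(R-\rho)^4/16$. Under the hypotheses of Theorem \ref{T1},
\begin{equation}\label{p1}
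|\varphi_r*\cU_\eta(x)|\lesssim r^{\gamma-\gamma_*}\delta^{-d}\big(M_R[A]_\gamma+[f]_\gamma+[g]_\gamma\big)+rM_R.
\end{equation}
Under the hypotheses of Theorem \ref{T2},
\begin{equation}\label{p2}
|\varphi_r*\cU_\eta(x)|\lesssim\sum_{j\ge0,\ 2^{j}r\le1/8}2^{-j}\big(M_R\,\omega_A+\omega_f+\omega_g\big)(x,2^{j+1}r)+rM_R.
\end{equation}
\end{lemma}

\begin{proof}
Let $A_0,f_0,g_0$ be the averages of $A,f,g$ over $B_r'(x')$, and take $(v,\pi)$ from Lemma \ref{kernel}. Integrate $\dv\big(\eta(\Sigma^\top v-T^\top u)\big)$ on both sides of $\{y_1=x_1\}$. In the boundary setting there is no term from $\{y_1=0\}$, where $u=v=0$. We get
\begin{align*}
\varphi_r*\big(r^{-1}b_2\cdot\eta u-b_1\cdot\eta\hat U\big)(x)
&=\int\eta\Big(\big(\mu(A-A_0)\cD u-(1+\mu)f\big):\cD v-g\pi\Big)\\
&\quad+\int\big(\Sigma\nabla\eta\cdot v-T\nabla\eta\cdot u\big).
\end{align*}
Since $\cD v$ and $\pi$ have integral zero in $y'$, we may replace $f,g$ by $f-f_0$, $g-g_0$. The error is at most $\int\eta_1(1-\eta_2)(|f_0|+|g_0|)k$.

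This error and the terms with $\nabla\eta$ are supported where $|y-x|\gtrsim r^{1/4}$. There $\Gamma\gtrsim r^{-1/4}$, because $\ell+r/\delta\lesssim r^{1/2}$. Moreover $w_r\lesssim1/r$, and by Lemmas \ref{alg} and \ref{slice},
$$
\|\Sigma\|_{L^1(Q_R)}+\|u\|_{L^\infty(Q_R)}+r^{d-1}\int_{I_2}w(|f_0|+|g_0|)\lesssim M_R .
$$
By \eqref{k1} with $N$ large, these terms are $O(rM_R)$. In the main term we use $\mu|\cD u|\lesssim(1+\mu)M_R$. Since $\varphi_r*D_\alpha(\eta u)=r^{-1}(D_\alpha\varphi)_r*(\eta u)$, we conclude that
$$
|\varphi_r*\cU_\eta(x)|\lesssim\int_{Q_R}\Xi\,k+rM_R,\qquad\Xi=M_R|A-A_0|+|f-f_0|+|g-g_0|,
$$
for a function $k$ satisfying the bounds in \eqref{k1} and \eqref{k2}.

To prove \eqref{p1}, let $H=M_R[A]_\gamma+[f]_\gamma+[g]_\gamma$. Then $\Xi\le H(r/\delta)^\gamma\Gamma$. Since $\|w_r\|_{L^m}\le2\|w\|_{L^m}$, H\"older's inequality gives, for large $N$,
$$
\int(w+w_r)\Gamma^{2-2N}\,dy\lesssim(r/\delta)^{d-1}\ell^{1-1/m}.
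$$
Using \eqref{k2} and $w_r\lesssim r^{-1/m}$, we obtain
$$
\int_{Q_R}\Xi\,k\lesssim H\delta^{-d}r^\gamma\big(r^{-1-1/m}\ell^{1-1/m}\big)^{1/2}=H\delta^{-d}r^{\gamma-\gamma_*}.
$$

To prove \eqref{p2}, let $\Omega_0=Q_r(x)$, $\Omega_j=Q_{2^jr}(x)\setminus Q_{2^{j-1}r}(x)$, and $s=2^{j+1}r\le1/4$. On $\Omega_j$ we have $\Gamma\gtrsim2^j$ and $w_r(x_1)+w_r(y_1)\lesssim2^jw_s(x_1)$. By \eqref{k1} and \eqref{k2}, the norms of $k/\Lambda_{x,s}$ in $L^\infty(\Omega_j)$ and in $L^2(\Omega_j,\Lambda_{x,s}\,dy)$ are $O(2^{-jd})$. Averaging over $B'_r(x')$ has norm at most $(s/r)^{d-1}$ on both $L^1$ and $L^2$ of $(Q_s(x),\Lambda_{x,s}\,dy)$, and it fixes functions of $y_1$. Therefore
$$
\int_{\Omega_j}|\phi-(\phi)_{x',r}|\,k\lesssim2^{-j}\omega_\phi(x,s),\qquad\phi=A,f,g.
$$
Outside these sets $\Gamma\gtrsim1/r$, and that region contributes $O(rM_R)$ as before.
\end{proof}

\subsection{A priori estimates}
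Take a Schwartz function $\chi$ on $\bR^{d-1}$ with $\hat\chi=1$ on $\{|\xi|\le1\}$ and $\hat\chi=0$ on $\{|\xi|\ge2\}$. Define $\chi_r$ in the same way as $\varphi_r$, and choose $\hat\varphi(\xi)=\hat\chi(\xi)-\hat\chi(2\xi)$. For $r_0\le(R-\rho)^4/16$ we have in $Q_\rho$
$$
\cU=\chi_{r_0}*\cU_\eta+\sum_{i\ge1}\varphi_{2^{-i}r_0}*\cU_\eta,\qquad|\chi_{r_0}*\cU_\eta|\lesssim r_0^{-d-2}\cN,
$$
where the inequality comes from Lemma \ref{slice}. Summing the bounds of Lemma \ref{piece} gives
\begin{equation}\label{tail}
\sup_{Q_\rho}|\cU-\chi_{r_0}*\cU_\eta|\lesssim\big(\ve_A(r_0)+r_0\big)M_R+\ve_f(r_0)+\ve_g(r_0).
\end{equation}
Here $\ve_\phi(r_0)=[\phi]_\gamma r_0^\alpha$ for Theorem \ref{T1}. For Theorem \ref{T2},
$$
\ve_\phi(r_0)=\sum_{j\ge0}2^{-j}\Theta_\phi\big(\min\{2^{j+1}r_0,1\}\big),
$$
and we used that $\omega_\phi(x,s)\lesssim\omega_\phi(x,s')$ for $s\le s'\le2s$. In both cases $\ve_\phi(r_0)\to0$ as $r_0\to0$.

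Let $\cK_1=\cK_0+\ve_f(1)+\ve_g(1)$, and take $r_0=c_2(R-\rho)^4$ with $c_2$ small in terms of $\ve_A$. Then
$$
M_\rho\le\tfrac12M_R+C(R-\rho)^{-4d-8}\cK_1.
$$
Since $M_{7/4}<\infty$, the usual iteration \cite[Chapter V, Lemma 3.1]{Gi} gives
\begin{equation}\label{sup}
M_{3/2}\le C\cK_1.
\end{equation}

Now fix $\rho=5/4$ and $R=3/2$. Under the hypotheses of Theorem \ref{T1}, we apply \eqref{p1} to $\varphi$ and to its derivatives and get
$$
|\varphi_r*\cU_\eta|+r|D_{x'}\varphi_r*\cU_\eta|\le C\cK_1r^\alpha\quad\text{in }Q_{5/4}.
$$
Summing over dyadic $r$ shows that $\cU$ is $C^\alpha$ in $x'$ in $Q_{5/4}$, with norm at most $C\cK_1$. Apply Lemma \ref{alg} to differences in $x'$, and include the increment of $A$ in the datum $f$. It follows that the $C^\alpha(B'_{5/4})$ seminorms of $D_1u(t,\cdot)$ and $\Sigma(t,\cdot)$ are at most $C\cK_1w(t)$. The components of $D_1\cU$ are sums of first derivatives in $x'$ of these two functions. Mollifying in $x'$ at a scale $s<1/4$, we find in $Q_1$, for $x_1<y_1$,
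$$
|\cU(y_1,x')-\cU(x_1,x')|\le C\cK_1\Big(s^\alpha+s^{\alpha-1}\int_{x_1}^{y_1}w\Big).
$$
The choice $s\approx|x_1-y_1|^{1-1/m}$ gives the estimate of Theorem \ref{T1} for regular solutions.

\subsection{Approximation}
Let $(u,p)$ be a weak solution. Extend $A$ by the identity to $J\times\bR^{d-1}$. A subscript $\ve<1/4$ denotes mollification in $x'$, which commutes with multiplication by $\mu$. Take $\theta\in C_0^\infty(B'_{5/2})$ equal to $1$ on $B_2'$, and set
$$
F=\theta\big((A\cD u)_\ve-A_\ve\cD u_\ve\big).
$$
Then $F\to0$ in $L^2(\mu\,dx)$ as $\ve\to0$.

Let $\mathcal H$ be the completion of the divergence free fields in $C_0^\infty(J\times\bR^{d-1})^d$ under the norm $\|\cD z\|_{L^2(\mu\,dx)}$. This norm controls $\|z\|_{L^1(Q_2)}$, as one sees by integrating $\partial_e(z\cdot e)=(\cD z)e\cdot e$ along $d$ independent directions $e$ transversal to the layers. By the Lax--Milgram lemma and de Rham's theorem, there are $z\in\mathcal H$ and a distribution $q$ with
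$$
\dv(\mu A_\ve\cD z)+\nabla q=\dv(\mu F),\qquad\langle q,\chi_0\rangle=0,
$$
and $z\to0$ in $\mathcal H$. Since $A_\ve$ and $F$ are smooth in $x'$, difference quotients show that all derivatives of $z$ in $x'$ belong to $\mathcal H$. In the boundary setting, $z=0$ on $\{x_1=0\}$ by Lemma \ref{slice}.

Thus $(u_\ve+z,p_\ve+q)$ is a regular solution in $Q_2$ with coefficients and data $A_\ve,f_\ve,g_\ve$. The quantity $\cN$ for its difference with $(u,p)$ tends to zero. Mollification does not increase the partial H\"older seminorms. By Minkowski's inequality, $\int_0^s\omega_{\phi_\ve}(x,r)\,dr/r\le\Theta_\phi(s)$ for $x\in Q_{7/4}$ and $s\le1/2$, and only this range was used above. So \eqref{tail} and \eqref{sup} hold uniformly in $\ve$. For fixed $r_0$, the terms $\chi_{r_0}*\cU_\eta$ converge uniformly as $\ve\to0$, by Lemma \ref{slice}. Hence $\cU$ is the uniform limit in $\overline{Q_1}$ of its continuous approximations. The estimates pass to the limit, and $\cK_0\lesssim\cK$. Theorems \ref{T1} and \ref{T2} are proved. \qed

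\section{Proof of Theorem \ref{T3}}\label{S5}

It suffices to take $d=2$, since one can add dummy variables and zero components. Write $\gamma=\gamma_*$. For scalar functions $\Psi$ and $\Phi$, the fields
$$
u[\Psi]=(-D_2\Psi,D_1\Psi),\qquad\Sigma[\Phi]=\begin{pmatrix}D_{22}\Phi&-D_{12}\Phi\\-D_{12}\Phi&D_{11}\Phi\end{pmatrix}
$$
are divergence free.

We begin with case (S). For a scalar viscosity $\mu a$, the homogeneous system in $Q_3$ is equivalent to $u=u[\Psi]$, $\Sigma=\Sigma[\Phi]$ and
$$
(D_{11}-D_{22})\Phi=2\mu a\,D_{12}\Psi,\qquad2D_{12}\Phi=-\mu a\,(D_{11}-D_{22})\Psi.
$$
These equations have the classical symmetry $(\Psi,\Phi,\mu,a)\mapsto(\Phi,-\Psi,\mu^{-1},a^{-1})$. It preserves the energy and turns $D_2u^1$ into $\hat U^1$. We may therefore assume $m=m_2\le m_1$, provided that we make $D_2u^1$ unbounded. Put $\beta=\frac{m+1}{2m}$, and note that
\begin{equation}\label{expo}
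\gamma(h+1)=\frac hm+\beta>1,\qquad\gamma<\beta<1.
\end{equation}

\subsection{A building block}
Let $\nu=\nu(x_1)$ be a weight, $\Psi=\psi(x_1)\cos x_2$ and $\Phi=-\frac12\sigma(x_1)\sin x_2$. The trace free part of $\nu\cE u[\Psi]-\Sigma[\Phi]$ has $(1,2)$ entry $\frac12\rho_1\cos x_2$ and $(1,1)$ entry $\frac14\rho_2\sin x_2$, where
$$
\rho_1=\nu(\ddot\psi+\psi)-\dot\sigma,\qquad\rho_2=4\nu\dot\psi-\ddot\sigma-\sigma .
$$

\begin{lemma}\label{block}
For a sequence of numbers $L\to\infty$ there are an even weight $\nu$ on $(-2L,2L)$ with $\nu^{\pm1}$ bounded, an even function $\psi$ and an odd function $\sigma$, with the following properties. Both $\psi$ and $\sigma$ are $C^{1,1}$ and compactly supported in $(-2L,2L)$, $\rho_1$ vanishes near $0$, and
\begin{gather*}
\nu\lesssim L,\qquad\int\nu^{-m}\lesssim L^{m+1},\qquad|\rho_1|\lesssim1,\qquad|\rho_2|\lesssim L^{-1},\\
\psi(0)\approx L^{1+\beta},\qquad|\dot\sigma(0)|\lesssim L,\qquad\int\nu^{-1}W^2\lesssim L^4,
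\end{gather*}
where $W=1+\nu(|\psi|+|\dot\psi|)+|\sigma|+|\dot\sigma|$. The constants depend only on $m$.
\end{lemma}

\begin{proof}
We work on $t\ge0$ and reflect.

\emph{Step 1: the lever.} Let $s_j=j^{-2/5}$ for $j\ge j_0$, where $j_0$ is a large absolute constant. Start with
$$
\psi=1,\qquad\sigma=\sin t,\qquad\nu=\cos t,
$$
for which $\rho_1=\rho_2=0$, and stop when $\cot t=s_{j_0}$. From then on write $X=\dot\psi/\psi$, $Y=\dot\sigma/\sigma$ and $\nu=\kappa\sigma/\psi$. The equations $\rho_1=\rho_2=0$ become
$$
\dot X=-1-X^2+Y/\kappa,\qquad\dot Y=-1-Y^2+4\kappa X,
$$
and we are free to choose $\kappa>0$. The $j$th cycle, with $s=s_j$, starts from $0\le X\le2s^2$, $Y=s$ and has three phases.
\begin{enumerate}
\item Take $\kappa=1/2$ until $Y=s^2$. Here $\dot X,\dot Y=-1+O(s)$. The phase lasts $s+O(s^2)$, and after time $\tau$ we have $X=-\tau+O(s^2)$ and $Y=s-\tau+O(s^2)$.
\item Take $\kappa=s^4$ until $X=Y$. As long as $Y\ge s^2/2$, we have $\dot X\ge s^{-2}/4$ and $|\dot Y|\le3$. So the phase lasts $O(s^3)$ and ends at $X=Y=s^2+O(s^3)$.
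\item Take $\kappa=s^{-4}$ until $Y=s_{j+1}$. As long as $X\ge s^2/2$, we have $\dot Y\ge s^{-2}$ and $|\dot X|\le3$. So the phase lasts $O(s^3)$ and ends with $X=s^2+O(s^3)$. This is a valid start for the next cycle.
\end{enumerate}
Over one cycle, $\log\psi$ changes by $-s^2/2+O(s^3)$ and $\log\sigma$ by $s^2/2+O(s^3)$. Since $\sum s_j^3<\infty$, during the $j$th cycle we have
$$
\sigma\approx\psi^{-1}\approx K_j:=\exp\big(\tfrac52j^{1/5}\big),\qquad s_j^4K_j^2\lesssim\nu\lesssim s_j^{-4}K_j^2 .
$$
In particular, $\int\nu^{-m}$ is bounded independently of the number of cycles.

In the $N$th cycle, replace the third phase by $\kappa=1/2$. Then $X=Y$ and $\dot X=-(1-X)^2$, so we reach $X=Y=0$ at a time $t_1$, after a delay $O(s_N^2)$. Define $L$ by $L^\beta=K_N$. Multiply $\psi$ and $\sigma$ by constants so that $\psi(t_1)=\sigma(t_1)=L$, and multiply $\nu$ by the constant, of order $K_N^{-2}$, that keeps $\rho_1=\rho_2=0$. Then
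$$
\psi(0)\approx LK_N,\qquad\dot\sigma(0)\approx L/K_N,\qquad\int_0^{t_1}\nu^{-m}\lesssim K_N^{2m}=L^{m+1}.
$$
The quantities $t_1$, $\kappa^{\pm1}$ and $\nu$ are bounded by a power of $\log L$. During the cycles, $\psi\sigma\approx L^2$ and $|X|,|Y|\le1$. Hence $\nu(\psi^2+\dot\psi^2)+\nu^{-1}(\sigma^2+\dot\sigma^2)\le L^2(\log L)^C$ on $(0,t_1)$. Also $\int_0^{t_1}\nu^{-1}\lesssim L^2$ by H\"older's inequality. So all the required bounds hold on $(0,t_1)$.

\emph{Step 2: the stack.} Fix a periodic $C^{1,1}$ function $\vartheta$ with $\vartheta''=\pm1$, $\vartheta(0)=0$ and $\vartheta'(0)=-1/2$. The function $(1-\vartheta'')\vartheta'$ has mean zero, so there is a periodic $\varsigma$ with $\varsigma''=(1-\vartheta'')\vartheta'$ and $\varsigma(0)=0$. Fix a smooth $\chi$ that vanishes on $[1,\infty)$, with
$$
\chi(0)=1,\qquad\chi'(0)=\tfrac12,\qquad\chi''(0)=-\varsigma'(0)-\tfrac14 .
$$
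For $t>t_1$, evaluate $\chi$ at $(t-t_1)/L$ and $\vartheta,\varsigma$ at $L(t-t_1)$, and set
$$
\psi=L\chi+\frac{\chi\vartheta}L,\qquad\sigma=2L\chi'+\frac{2(\chi\varsigma-\chi'\vartheta)}L,\qquad
\nu=\begin{cases}L&\text{if }\vartheta''=-1,\\L^{-1}&\text{if }\vartheta''=1.\end{cases}
$$
At $t_1$ we have $\psi=\sigma=L$ and $\dot\psi=\dot\sigma=0$, which matches Step 1. Differentiating, and using $\nu=\frac L2(1-\vartheta'')+O(L^{-1})$, we find $\dot\psi,\dot\sigma=O(1)$ and
\begin{align*}
\ddot\psi+\psi&=L\chi(1+\vartheta'')+O(L^{-1})=O(\nu^{-1}),\\
4\nu\dot\psi&=2L(1-\vartheta'')(\chi'+\chi\vartheta')+O(L^{-1})=\ddot\sigma+\sigma+O(L^{-1}).
\end{align*}
This gives the bounds for $\rho_1$ and $\rho_2$. The other bounds follow from $\nu^{\pm1}\le L$ and $|\psi|+|\sigma|\lesssim L$.
\end{proof}

\subsection{Inserting a block into a Couette flow}
We work in $J\times(\bR/2\pi\mathbb Z)$. Call $(\mu,a)$ \emph{admissible} if both functions are even in $x_1$, $\mu^{\pm1}$ are bounded, $1/2\le a\le2$, all derivatives $D_2^ja$ are bounded, and $a=1$ near $\{x_1=0\}$. Its \emph{Couette flow} is the $W^{1,2}$ solution, with periodic pressure, of
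$$
\dv(\mu a\,\cE u)+\nabla p=0,\qquad\dv u=0,\qquad u=\pm6e_2\ \text{ on }\{x_1=\pm3\}.
$$
By uniqueness, $u^2$ is odd in $x_1$.

Let $y$ be a periodic field and $S+qI$ a periodic divergence free stress. Denote Fourier coefficients in $x_2$ by a subscript $\xi$. Lemma \ref{trace} and H\"older's inequality give
\begin{equation}\label{mode}
\sup_J\big(|(D_2y)_\xi|+|(S_{12})_\xi|\big)\le C(1+|\xi|)^\beta\big(\|(\cE y)_\xi\|_\mu+\|S_\xi\|_{1/\mu}\big),
\end{equation}
where $C$ depends only on $\|w\|_{L^m}$. For $\xi=0$ this holds because $(S_{12})_0$ is constant. By \eqref{mode} and difference quotients in $x_2$, the functions $D_2u$ and $\Sigma_{12}$ of a Couette flow are continuous, together with all their derivatives in $x_2$. In particular all $D_2^j\cE u$ are bounded. We put $\tau(x_2)=\Sigma_{12}(0,x_2)$.

\begin{lemma}\label{insert}
Let $(\mu,a)$ be admissible with $\tau(0)\ge1/2$, and let $0<\ve\le1$. There is a sequence of admissible pairs $(\mu_+,a_+)$, equal to $(\mu,a)$ for $x_1$ outside intervals $P$ that shrink to $0$, whose Couette flows $u_+$ have the following properties.
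\begin{enumerate}
\item[(a)] $\|\mu_+\|_{L^{m_1}(P)}\le C\ve^{1/m_1}$, $\|\mu_+^{-1}\|_{L^m(P)}\le C\ve^{1/m}$, and $[a_+]_\gamma\le C$ on $\{x_1\in P\}$.
\item[(b)] $u_+\to u$ in $W^{1,1/\beta}$ and $\mu_+a_+\cE u_+\to\mu a\,\cE u$ in $L^{1/\beta}$.
\item[(c)] $\tau_+(0)\to\tau(0)$ and $\liminf D_2u_+^1(0)\ge D_2u^1(0)+C^{-1}\ve^\gamma$.
\end{enumerate}
Here $C$ depends only on $m_1$ and $m_2$.
\end{lemma}

\begin{proof}
Take the blocks of Lemma \ref{block}; all limits are as $L\to\infty$. Set
$$
1/r=\lceil L^{h+1}/\ve\rceil,\qquad Z=L^{1-h/m}\le1,\qquad P=(-2Lr,2Lr).
$$
For large $L$ we have $a=1$ on $P$. Evaluate the functions of the block at $x_1/r$. With a parameter $\theta\in\bR/2\pi\mathbb Z$ and $\phi=x_2/r+\theta$, define for $x_1\in P$
$$
\mu_+=Z\nu,\qquad a_+=1+b,\qquad b=-\tfrac12r^\gamma\rho_1\cos\phi .
$$
At the end we take $\theta=0$. The pair is admissible for large $L$. Since $ZL=L^{h/m_1}$, Lemma \ref{block} gives (a). By \eqref{expo},
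\begin{equation}\label{gain}
r^\gamma Z^{-1}\psi(0)\approx\ve^\gamma,\qquad r^\gamma L\to0,
\end{equation}
with constants depending only on $m_1,m_2$. In the remaining estimates the constants may also depend on $\mu,a,\ve$. Using \eqref{expo} again, and $\int\nu^{\pm1}\lesssim L^2$, we get
\begin{equation}\label{size}
\int_P(\mu_++\mu_+^{-1})\lesssim\frac{rL^2}Z\lesssim r^{2\beta-2\gamma},\qquad\int_P\mu_+^{-1}W^2\lesssim L^2r^{2\beta-2\gamma}.
\end{equation}

Let $\tilde u$ be the Couette flow of $(\mu_+,a)$, with stress $\tilde\Sigma$. Up to a multiple of $I$,
$$
\tilde\Sigma-\Sigma=\mu_+a\,\cE(\tilde u-u)+(\mu_+-\mu)\cE u .
$$
By \eqref{size}, the last term and its derivatives in $x_2$ tend to zero in $L^2(\mu_+^{-1}dx)$. The energy inequality then gives $D_2^j\cE(\tilde u-u)\to0$ in $L^2(\mu_+dx)$ for every $j$. By \eqref{mode}, $(D_2\tilde u,\tilde\Sigma_{12})\to(D_2u,\Sigma_{12})$ uniformly, with all derivatives in $x_2$. Since $D_2u^2=0$ on $\{x_1=0\}$, we obtain
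\begin{equation}\label{state}
\mu_+(\cE\tilde u)_{12}=\tau(x_2)+o(1),\qquad(\cE\tilde u)_{11}=o(1)\qquad\text{for }x_1\in P,
\end{equation}
again with all derivatives in $x_2$.

Now put
$$
\Psi=r^{2+\gamma}Z^{-1}\psi\,\tau(x_2)\cos\phi,\qquad\Phi=-\tfrac12r^{2+\gamma}\sigma\,\tau(x_2)\sin\phi,\qquad y=u_+-\tilde u-u[\Psi].
$$
The field $y$ is divergence free and vanishes on the boundary. Up to a multiple of $I$, the divergence free stress $\Sigma_+-\tilde\Sigma-\Sigma[\Phi]$ equals $S=\mu_+a_+\cE y+R$, where
$$
R=b\mu_+\cE\tilde u+b\mu_+\cE u[\Psi]+\big(\mu_+\cE u[\Psi]-\Sigma[\Phi]\big)^{\circ}
$$
and $\circ$ denotes the trace free part. In the last term, the part with no derivative on $\tau$ has $(1,2)$ entry $-b\tau$ and $(1,1)$ entry $O(r^\gamma/L)$. By \eqref{state}, its sum with the first term of $R$ is $o(r^\gamma)(1+\mu_+)$. The part with derivatives on $\tau$ is $O(r^{1+\gamma}W)$. Also $\mu_+|\cE u[\Psi]|\lesssim r^\gamma W$, so the second term of $R$ is $O(r^{2\gamma}W)$. By \eqref{gain} and \eqref{size},
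$$
\|R\|_{L^2(\mu_+^{-1}dx)}=o(r^\beta)\qquad\text{uniformly in }\theta.
$$

The same bound holds for $\partial_\theta^i\mathcal T^jR$, where $\mathcal T=D_2-r^{-1}\partial_\theta$, because $\mathcal T\phi=0$. The functions $\partial_\theta^i\mathcal T^ja_+$ are bounded uniformly in $L$. Differentiating the equation for $y$ and using the energy inequality inductively, we get for all $i,j$
$$
\|\partial_\theta^i\mathcal T^j\cE y\|_{L^2(\mu_+dx)}+\|\partial_\theta^i\mathcal T^jS\|_{L^2(\mu_+^{-1}dx)}=o(r^\beta).
$$
Expand in the functions $e^{i(nx_2+l\phi)}$, $(n,l)\in\mathbb Z^2$. They are joint eigenfunctions of $\mathcal T$ and $\partial_\theta$, and have frequency $n+l/r$ in $x_2$. By \eqref{mode}, the coefficients of $D_2y$ and $S_{12}$ are bounded by
$$
(1+|n|+|l|/r)^\beta\,o(r^\beta)\,(1+|n|+|l|)^{-4}\le o(1)(1+|n|+|l|)^{-3}.
$$
Hence $D_2y\to0$ and $S_{12}\to0$ uniformly. At $x=0$ and $\theta=0$,
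$$
D_2u[\Psi]^1=r^\gamma Z^{-1}\psi(0)\big(\tau(0)+O(r^2)\big),\qquad\Sigma[\Phi]_{12}=\tfrac12r^\gamma\dot\sigma(0)\tau(0).
$$
Together with \eqref{gain}, this proves (c).

Finally, $\|\cE u[\Psi]\|_{L^2(\mu_+dx)}\lesssim Lr^\beta\to0$. So $\cE(u_+-u)\to0$ in $L^2(\mu_+dx)$, and $\mu_+a_+\cE u_+-\mu a\,\cE u\to0$ in $L^2(\mu_+^{-1}dx)$. By H\"older's inequality both converge in $L^{1/\beta}$. The unweighted Korn inequality in $L^{1/\beta}$ gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} in case (S)]
Start from $\mu=a=1$, for which $u=(0,2x_1)$ and $\tau=1$. Apply Lemma \ref{insert} successively with $\ve_k=k^{-1/\gamma}$. Going far enough along the sequence at each step, we obtain pairs $(\mu_k,a_k)$, nested intervals $P_k$ shrinking to $0$, and flows $u_k$ with
$$
\tau_k(0)>\tfrac12,\qquad D_2u_k^1(0)\ge\frac1{2C}\sum_{j\le k}\frac1j>\frac{\log k}{2C}.
$$
By continuity, $D_2u_k^1>(\log k)/(2C)$ in a ball $O_k\subset Q_1$. By (b), we can also arrange that $u_k$ converges in $W^{1,1/\beta}$, that $\mu_ka_k\cE u_k$ converges in $L^{1/\beta}$, and that all later steps together change the average of $D_2u^1$ over $O_k$ by at most $1$.

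For $x_1\ne0$ the pairs $(\mu_k,a_k)$ are eventually constant. By (a) and $\sum\ve_k<\infty$, the limit satisfies \eqref{int}, $1/2\le a\le2$ and $[a]_\gamma<\infty$. The limit $u$ solves the system, with a pressure in $L^{1/\beta}$. Each $u_k$ minimizes the energy, so $\int\mu_ka_k|\cE u_k|^2\lesssim\int\mu_k\lesssim1$. By Fatou's lemma, $u$ has finite energy. The averages of $D_2u^1$ over $O_k$ tend to infinity.
\end{proof}

\subsection{The gradient form}
Here $\gamma=1/m$. Let $\nu(t)\le1$ be even, nondecreasing in $|t|$, and equal to $|t|^\gamma\log(1/|t|)$ near $0$. Then $\nu^{-1}\in L^m$. Take $0\le\chi\in C_0^\infty(-1,1)$ equal to $1$ near $0$, let $r_k=2^{-k}$, and put
$$
\Psi=\sum_{k\ge1}\frac{r_k^{2+\gamma}}{\nu(r_k)}\,\chi(x_1/r_k)\cos(x_2/r_k).
$$
On the support of the $k$th term we have $\nu(x_1)\le\nu(r_k)$. So the $k$th term of $\nu D^2\Psi$ is $O(r_k^\gamma)$, and its derivative in $x_2$ is $O(r_k^{\gamma-1})$. Hence $\nu D^2\Psi$ is bounded and $[\nu D^2\Psi]_\gamma<\infty$. On the other hand, $\Psi$ is smooth for $x_1\ne0$, and $-D_{22}\Psi(x_1,0)\to\infty$ as $x_1\to0$ because $r_k^\gamma/\nu(r_k)\approx1/k$.

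Let $p=0$ and let $\ve>0$ be small. If $m=m_2$, take
$$
\mu=\nu,\qquad u=\Big(0,\int_0^{x_1}\mu^{-1}\Big)+\ve u[\Psi],\qquad E_1=\mu Du,\qquad E_2=e_2\otimes e_1 .
$$
If $m=m_1$, take
$$
\mu=\nu^{-1},\qquad u=(x_2,0),\qquad E_1=e_1\otimes e_2,\qquad E_2=E_1+\ve\nu\Sigma[\Psi].
$$
In both cases $E_1$ and $E_2$ are $C^\gamma$ in $x_2$ and within $O(\ve)$ of the same constant unit matrix. Therefore $AE=E+|E_1|^{-2}(E_1:E)(E_2-E_1)$ satisfies \eqref{ell}, $[A]_\gamma<\infty$ and $AE_1=E_2$. The stress $\mu ADu$ equals $e_2\otimes e_1$ in the first case and $\mu\,e_1\otimes e_2+\ve\Sigma[\Psi]$ in the second, so it is divergence free. The energy is finite. In the first case $D_2u^1=-\ve D_{22}\Psi$ is unbounded, and in the second $\hat U^1=\ve D_{22}\Psi$ is unbounded. This completes the proof of Theorem \ref{T3}. \qed

\section{Appendix}

The following lemma was used in the proof of Lemma \ref{gap}. The choice $\psi_z=\psi$ does not work, because $\|\psi\|_\mu$ can exceed $\|\dot\psi\|_\mu+\|\ddot\psi+\psi\|_\mu$ by a power of $K$.

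\begin{lemma}\label{deform}
Let $J$ be a bounded interval, $K\ge2$, and $\int_J(\mu+\mu^{-1})\le K$. Let $z\in\bC$ satisfy $\ve:=|z-1|\log K\le1$. For every $\psi\in W_0^{2,1}(J)$ with $\ddot\psi\in L^2_\mu$ there is $\psi_z$ in the same class such that
$$
\|\dot\psi_z-\dot\psi\|_\mu+\|(\ddot\psi_z+z\psi_z)-(\ddot\psi+\psi)\|_\mu\le C\ve\big(\|\dot\psi\|_\mu+\|\ddot\psi+\psi\|_\mu\big),
$$
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Treating real and imaginary parts separately, we may assume that $\psi$ is real. Put $\phi=\dot\psi$, $H=\ddot\psi+\psi$ and $e=|\phi|+|H|$, and normalize $\|e\|_\mu=1$. Then $|\psi|\le\int_J|\phi|\le K^{1/2}$. Let
$$
G(y)=y\,(y^2+K^{-1})^{(z-1)/2}.
$$
For $|y|\le K^{1/2}$ we have $|\log(y^2+K^{-1})|\le2\log K$. Direct differentiation gives, in this range,
\begin{equation}\label{G}
|G'-1|+|yG''|\lesssim\ve,\qquad|zG-yG'|\lesssim\frac{\ve|y|K^{-1}}{y^2+K^{-1}}\le\ve K^{-1/2}.
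\end{equation}
The function $G(\psi)$ has the required properties except for the term $G''(\psi)\phi^2$ in its second derivative. We remove this term where $|\psi|\le|\phi|$.

Take $\chi\in C_0^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Take $0\le\theta\in C_0^\infty(1/2,2)$ with $\sum_{j\in\mathbb Z}\theta(2^{-j}s)=1$ for $s>0$. Set
$$
\theta_j=\theta(2^{-j}|\phi|)\,\chi(\psi/\phi),
$$
with $\theta_j=0$ where $\phi=0$. Let $I$ be a component of the open set $\{\theta_j>0\}$. On $I$, $\phi$ has one sign, $|\phi|\approx2^j$ and $|\psi|\le2|\phi|$. Hence $|\dot\phi|\lesssim e$ and $|\frac d{dt}(\theta_j\phi)|\lesssim e$ on $I$. Moreover $\theta_j$ vanishes at both ends of $I$. Define
$$
c_{j,I}=\frac{\int_IG'(\psi)\theta_j\phi}{\int_I\theta_j\phi},\qquad
g_{j,I}(t)=\int_{I\cap(-\infty,t)}\big(c_{j,I}-G'(\psi)\big)\theta_j\phi .
$$
Since $\theta_j\phi$ has one sign, $|c_{j,I}-1|\lesssim\ve$. The function $g_{j,I}$ belongs to $W_0^{2,1}(I)$ and vanishes outside $I$. Since $\psi$ is monotone on $I$,
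$$
|g_{j,I}|\lesssim\ve\int_I|\phi|=\ve\operatorname*{osc}_I\psi\lesssim\ve2^j\lesssim\ve|\phi|\quad\text{on }I.
$$

Let $\psi_z=G(\psi)+\sum_{j,I}g_{j,I}$. Each point lies in $I$ for at most two pairs $(j,I)$, and $|\ddot g_{j,I}|\lesssim(e+\phi^2|G''(\psi)|)1_I$. So the series of second derivatives converges in $L^2_\mu$, hence in $L^1$, and $\psi_z$ belongs to the required class. Clearly $|\dot\psi_z-\phi|\lesssim\ve|\phi|$. With $G,G',G''$ evaluated at $\psi$,
\begin{align*}
\ddot\psi_z+z\psi_z-H&=(G'-1)H+(zG-\psi G')+\Big(1-\sum_j\theta_j\Big)G''\phi^2\\
&\quad+\sum_{j,I}1_I\Big((c_{j,I}-G')\frac d{dt}(\theta_j\phi)+zg_{j,I}\Big).
\end{align*}
The third term vanishes unless $|\phi|<|\psi|$, so it is bounded by $|\psi G''||\phi|$. By \eqref{G} and the bounds on $I$, the right-hand side is at most $C\ve(e+K^{-1/2})$ in absolute value. Since $\|K^{-1/2}\|_\mu\le1$, the lemma follows.
\end{proof}

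\end{document}
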